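\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\rem}{\paragraph{Remark.}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\freeprod}{\mathop{\scalebox{1.4}{$\ast$}}}
\usepackage{graphicx}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Dehn fillings via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dehn filling theorem of Antol\'in, Coulon and Gandini, which describes as a free product the pre-image of any infinite cyclic subgroup of a deep filling of a relatively hyperbolic group.
The proof shows that the kernel of the filling preserves a spanning tree of the coned-off Cayley graph.
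This tree also yields the hyperbolicity of the quotient, so no earlier form of the Dehn filling theorem is used.
The application to the Farrell--Jones conjecture follows.
\end{abstract}

\section{Introduction}

The \emph{Farrell--Jones conjecture} \cite{FJ} predicts that the algebraic $K$- and $L$-theory of a group ring can be assembled from those of the virtually cyclic subgroups.
It holds for hyperbolic groups \cite{BLR,BL}, and Bartels treated relatively hyperbolic groups by means of coarse flow spaces \cite{Bar}.
When the peripheral subgroups are residually finite, Antol\'in, Coulon and Gandini \cite{ACG} found a group theoretic route.
They map the group onto a hyperbolic group by a \emph{Dehn filling}, that is, by killing deep normal subgroups of the peripheral subgroups.
By the inheritance properties of the conjecture, it then suffices to understand the pre-images of the trivial and of the infinite cyclic subgroups.
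Their main theorem, which we reprove here, does exactly this. We write $N^t=tNt^{-1}$.

\begin{theo}\label{thm:main}
Let $G$ be a finitely generated group, hyperbolic relative to $\{P_1,\dots,P_n\}$.
There is a finite set $\Phi\subseteq G\setminus\{1\}$ with the following property.
For each $i$, let $N_i\trianglelefteq P_i$ be a finite index normal subgroup disjoint from $\Phi$, and let $K$ be the normal closure of $N_1\cup\dots\cup N_n$ in $G$. Then:
\begin{enumerate}
\item the group $\bar G=G/K$ is hyperbolic;
\item $K=\freeprod_{i=1}^n\bigl(\freeprod_{t\in T_i}N_i^t\bigr)$ for some subsets $T_i\subseteq G$;
\item every $\bar g\in\bar G$ of infinite order has a pre-image $g\in G$ such that, for some subsets $T_i'\subseteq G$,
\[
\langle g,K\rangle=\langle g\rangle * \Bigl[\freeprod_{i=1}^n\bigl(\freeprod_{t\in T_i'}N_i^t\bigr)\Bigr].
\]
\end{enumerate}
\end{theo}

Item (i) is due to Osin \cite{Os07} and to Groves and Manning \cite{GM}, item (ii) to Dahmani, Guirardel and Osin \cite{DGO}, and item (iii) to \cite{ACG}.
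The proof in \cite{ACG} takes from \cite{DGO} a rotating family on a cone-off space, together with the hyperbolicity of the quotient space.
It then grows a sequence of \emph{extended windmills}, whose geometric axioms have to be re-established at every step.
Simpler approaches to results of type (i) and (ii) have appeared since.
Clay, Mangahas and Margalit \cite{CMM} run the windmill argument in a projection complex, and Bestvina, Dickmann, Domat, Kwak, Patel and Stark \cite{BDDKPS} shorten it by finding a tree structure on each windmill.
Dahmani, Hagen and Sisto \cite{DHS} and Clay and Mangahas \cite{CM} prove the hyperbolicity of such quotients by lifting triangles, using a shortening lemma drawn from the windmills.
We know of no other proof of (iii).

\medskip
We obtain all three items from one construction in the coned-off Cayley graph $X$.
We grow a subtree $D\subseteq X$ by adding representatives of the orbits that have not yet been reached, and show that $K\cdot D$ is a spanning tree of $X$.
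This gives (ii).
The distance in the tree is a complexity for lifting triangles, which gives (i).
If $D$ is grown from an axis of $g$, it can be made $g$-invariant, which gives (iii).

The saving comes from treating a vertex of a path in the Bass--Serre tree as a turning point only when the projection of the path to $D$ backtracks there.
Between two turning points the path consists of at most three quasi-geodesics, directly from the definition of $D$.
Hence no geometric hypothesis has to be carried from one stage of the construction to the next.
We need no cone-off over horoballs, projection complex, Cartan--Hadamard theorem or Greendlinger lemma.
Apart from a standard description of relative hyperbolicity, the proof quotes only textbook facts from \cite{BH,Ser}.

\medskip
Several ingredients are borrowed.
The choice of orbit representatives layer by layer is that of \cite{CMM}, itself adapted from \cite{DGO}.
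Lemma~\ref{lem:avoid} is a familiar form of Farb's bounded coset penetration \cite{Farb}.
Lemma~\ref{lem:chain}, and its use to embed a Bass--Serre tree, follow the \emph{canoeing} argument of \cite{BDDKPS}.
Closing up a lifted triangle by bending it is the method of \cite{DHS,CM}.
Choosing $g$ of least displacement in its coset comes from \cite{ACG}.
What we believe to be new is the tree $D$, the count of turning points described above, and the deduction of (iii) from the invariance of $D$.

\medskip
Section~\ref{sec:geom} contains two lemmas on angles.
The spanning tree is built in Section~\ref{sec:tree}.
In Section~\ref{sec:fill} we construct axes and prove Theorem~\ref{thm:main}.
Section~\ref{sec:FJ} gives the application to the Farrell--Jones conjecture.

\section{Hyperbolic geometry}\label{sec:geom}

\paragraph{Notation and vocabulary.}
Graphs are simplicial, with edges of length one, and $v\in D$ means that $v$ is a vertex of the graph $D$.
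A \emph{path} is a sequence of vertices $(v_0,\dots,v_m)$ in which consecutive terms are adjacent.
It is an \emph{arc} if its vertices are distinct.
For $\lambda\geq1$, it is a \emph{$\lambda$-quasi-geodesic} if $|i-j|\leq\lambda\, d(v_i,v_j)+\lambda$ for all $i,j$.
A connected graph is \emph{$\delta$-hyperbolic} if its geodesic triangles are $\delta$-slim.
An isometry $g$ is \emph{loxodromic} if $j\mapsto g^jx$ is a quasi-isometric embedding of $\mathbb Z$.

\paragraph{The coned-off Cayley graph.}
Throughout, $G$ is finitely generated and hyperbolic relative to $\{P_1,\dots,P_n\}$.
Let $S\subseteq G\setminus\{1\}$ be a finite generating set.
The vertices of the graph $X=X(S)$ are the elements of $G$ and the elements of $\bigsqcup_i G/P_i$. The latter are called \emph{apices}.
Each $h\in G$ is joined to $hs^{\pm1}$ for $s\in S$, and to $hP_i$ for every $i$.

Let $v$ be an apex.
For neighbours $a,b$ of $v$, the \emph{angle} $\angle_v(a,b)$ is the distance from $a$ to $b$ in the connected graph $X\setminus\{v\}$.
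We use relative hyperbolicity only through the following two properties, which hold for every $S$.
\begin{itemize}
\item[(H1)] The graph $X$ is $\delta$-hyperbolic for some integer $\delta\geq1$.
\item[(H2)] For every apex $v$, every neighbour $a$ of $v$ and every $r$, only finitely many neighbours $b$ of $v$ satisfy $\angle_v(a,b)\leq r$.
\end{itemize}
This is the description of relative hyperbolicity by a fine hyperbolic graph \cite{Bow}.
For its equivalence with the definition by a linear relative Dehn function, see \cite{Os06} and \cite[Proposition~4.28]{DGO}.

\paragraph{Angles.}
For arbitrary vertices $x,y\neq v$, let $\angle_v(x,y)$ be the supremum of $\angle_v(a,b)$, where $a$ and $b$ are neighbours of $v$ lying on geodesics from $v$ to $x$ and from $v$ to $y$ respectively.
This extends the previous definition. It is symmetric and $G$-invariant, and
\[
\angle_v(x,z)\leq\angle_v(x,y)+\angle_v(y,z).
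\]
The \emph{angle of a path} at an interior apex $v_j$ is $\angle_{v_j}(v_{j-1},v_{j+1})$.

\begin{lemm}\label{lem:avoid}
For every $\lambda\geq1$ there is a constant $\theta=\theta(X,\lambda)$ such that $\angle_v(x,y)\leq\theta$ whenever $x$ and $y$ are joined by a $\lambda$-quasi-geodesic avoiding the apex $v$.
\end{lemm}

\begin{proof}
Let $q$ be such a quasi-geodesic.
Let $\alpha=(v,a,\dots,x)$ and $\beta=(v,b,\dots,y)$ be geodesics.
By the stability of quasi-geodesics \cite[III.H.1.7]{BH}, there is an integer $\mu=\mu(\delta,\lambda)$ such that each vertex of $\alpha$ is within $\mu$ of a vertex of $\beta\cup q$, and each vertex of $\beta$ is within $\mu$ of a vertex of $\alpha\cup q$.

Starting from $a$, follow $\alpha$ until reaching either $x$ or the vertex at distance $\mu+1$ from $v$.
In the second case, continue to $\beta\cup q$ by a path of length at most $\mu$.
In both cases we have joined $a$ to a vertex $a'\in\beta\cup q$ by a path of length at most $2\mu$ avoiding $v$.
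If $a'\in\beta$, then following $\beta$ back to $b$ gives $\angle_v(a,b)\leq4\mu$.

Define $b'\in\alpha\cup q$ symmetrically.
The only case left is that $a'$ and $b'$ both lie on $q$.
As $d(a',b')\leq4\mu+2$, the part of $q$ between them has length at most $\lambda(4\mu+3)$.
So $\theta=4\mu+\lambda(4\mu+3)$ works.
\end{proof}

In particular, if $x$ and $y$ are joined by a concatenation of $k$ such quasi-geodesics avoiding $v$, then $\angle_v(x,y)\leq k\theta$.
Note that geodesics are $\lambda$-quasi-geodesics for every $\lambda$.

\begin{lemm}\label{lem:chain}
Let $\theta=\theta(X,\lambda)$ and $m\geq2$.
Let $x_0,\dots,x_m$ be vertices, with consecutive ones distinct.
Assume that for $0<i<m$ the vertex $x_i$ is an apex and $\angle_{x_i}(x_{i-1},x_{i+1})>2\theta$. Then
\[
d(x_0,x_m)=\sum_{i=0}^{m-1}d(x_i,x_{i+1})
\qquad\text{and}\qquad
\angle_{x_1}(x_2,x_m)\leq\theta .
\]
\end{lemm}

\begin{proof}
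The equality holds for the sequence $x_1,\dots,x_m$, trivially if $m=2$ and by induction otherwise.
So some geodesic from $x_1$ to $x_m$ passes through $x_2$.
Its part from $x_2$ to $x_m$ avoids $x_1$, whence $\angle_{x_1}(x_2,x_m)\leq\theta$.
It follows that $\angle_{x_1}(x_0,x_m)>\theta$.
By Lemma~\ref{lem:avoid}, every geodesic from $x_0$ to $x_m$ passes through $x_1$, and the equality follows.
\end{proof}

\section{Rotation groups and spanning trees}\label{sec:tree}

\paragraph{Setting.}
Let $N_i\trianglelefteq P_i$ be normal subgroups, of arbitrary index.
The \emph{rotation group} of an apex $v=hP_i$ is $N_v=hN_ih^{-1}$.
For a vertex $v\in G$ we put $N_v=\{1\}$.
Thus $N_v$ fixes $v$, we have $N_{hv}=hN_vh^{-1}$ for all $h\in G$, and the groups $N_v$ generate the normal closure $K$ of the $N_i$.

Let $\bar X$ be the graph whose vertices are the $K$-orbits of vertices of $X$, two distinct orbits being adjacent if they contain adjacent vertices.
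The projection $X\to\bar X$ is $1$-Lipschitz.
Every path of $\bar X$ lifts to $X$, and every lift of a geodesic is a geodesic.

\begin{defi}
A \emph{bending} of a path $(v_0,\dots,v_m)$ in $X$ is a path of the form
\begin{equation}\label{eq:bend}
(v_0,\ n_0v_1,\ n_0n_1v_2,\ \dots,\ n_0\cdots n_{m-1}v_m),\qquad n_j\in N_{v_j}.
\end{equation}
A non-empty subtree $Y\subseteq X$ is \emph{$\lambda$-stiff} if every bending of every arc of $Y$ is both an arc and a $\lambda$-quasi-geodesic.
\end{defi}

A single vertex is $\lambda$-stiff. The only other stiff trees that we use are lines.
Subpaths of a bending are $K$-translates of bendings of subpaths.
If $v_j$ is an interior apex, the angle of \eqref{eq:bend} at its $j$-th vertex is $\angle_{v_j}(v_{j-1},n_jv_{j+1})$, which depends on $n_j$ only.

For the rest of this section we fix $\lambda\geq1$, put $\theta=\theta(X,\lambda)$, and assume that
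\begin{equation}\tag{R}\label{eq:R}
\angle_v(a,na)>10\theta\quad\text{for every apex $v$, every neighbour $a$ of $v$ and every $n\in N_v\setminus\{1\}$.}
\end{equation}

\begin{theo}\label{thm:tree}
Let $Y\subseteq X$ be a $\lambda$-stiff tree.
Let $\Gamma$ be a subgroup of $G$ that preserves $Y$ and acts freely on the vertices of $\bar X$.
Then $Y$ is contained in a $\Gamma$-invariant subtree $D\subseteq X$ such that:
\begin{enumerate}
\item $K\cdot D$ is a tree containing every vertex of $X$;
\item $K=\freeprod_{v\in D}N_v$;
\item $\langle\Gamma,K\rangle=\Gamma*\bigl(\freeprod_{v\in\Delta}N_v\bigr)$, where $\Delta$ is any set of representatives for the $\Gamma$-orbits of vertices of $D$.
\end{enumerate}
\end{theo}

\paragraph{The fundamental domain.}
We define $\Gamma$-invariant subtrees $D_0\subseteq D_1\subseteq\cdots$ of $X$, starting with $D_0=Y$.
Given $D_r$, put
\[
K_r=\langle N_v : v\in D_r\rangle,\qquad W_r=\{kv : k\in K_r,\ v\in D_r\},
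\]
and let $\partial W_r$ be the set of vertices outside $W_r$ that have a neighbour in $W_r$.
The group $\Gamma$ normalizes $K_r$, and $\Gamma K_r$ preserves $\partial W_r$.
In each $\Gamma K_r$-orbit in $\partial W_r$, choose a vertex $x$ adjacent to $D_r$, and an edge from $x$ to $D_r$.
Let $D_{r+1}$ be the union of $D_r$ and the $\Gamma$-translates of these edges.

Since $\Gamma$ acts freely on the $K$-orbits of vertices, the vertices $\gamma x$, for $\gamma\in\Gamma$ and $x$ chosen, lie in pairwise distinct $K_r$-orbits.
So $D_{r+1}$ is obtained from $D_r$ by attaching leaves, one in each $K_r$-orbit in $\partial W_r$.
In particular it is a tree, and $W_{r+1}\supseteq W_r\cup\partial W_r$.

Let $D=\bigcup_r D_r$.
The \emph{height} of $v\in D$ is the least $r$ with $v\in D_r$.
We record three properties.
\begin{itemize}
\item[(D1)] The set $W_r$ contains every vertex at distance at most $r$ from $K_rY$.
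\item[(D2)] The vertices of height $r+1$ lie outside $W_r$, and in pairwise distinct $K_r$-orbits.
\item[(D3)] Along an arc of $D$, the height first strictly decreases, then remains equal to $0$, then strictly increases. Any of these three phases may be absent.
\end{itemize}
For (D1), note that $W_r$ contains the vertices within $r$ of $Y$, and is $K_r$-invariant.
Property (D2) was noted above.
Property (D3) holds because a vertex of positive height has, in $D$, exactly one lower neighbour and no neighbour of the same height.

\paragraph{The Bass--Serre tree.}
Let $F$ be the abstract free product $\freeprod_{v\in D}N_v$.
Let $\T$ be the Bass--Serre tree of the tree of groups $D$ with vertex groups $N_v$ and trivial edge groups \cite[I.4.4]{Ser}.
Thus $F$ acts on $\T$, the tree $D$ is a subtree of $\T$ and a fundamental domain, and the stabilizer of $v\in D$ is $N_v$.
We refer to the quotient map $\T\to D$ as the projection.
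Let $\rho\colon F\to K$ be the natural homomorphism, and let $\varphi\colon\T\to X$ be the $\rho$-equivariant graph morphism that is the identity on $D$.
The stabilizer of any $u\in\T$ is mapped isomorphically onto $N_{\varphi(u)}$ by $\rho$.

Up to the action of $F$, an arc of $\T$ has the form \eqref{eq:bend}, where $(v_0,\dots,v_m)$ is its projection.
An interior vertex of the arc is a \emph{turn} if the projection backtracks there, that is, $v_{j-1}=v_{j+1}$.
The two neighbours of a turn $u$ along the arc differ by a non-trivial element of the stabilizer of $u$.
Hence $\varphi(u)$ is an apex, and these neighbours are mapped to vertices $a$ and $na$ with $n\in N_{\varphi(u)}\setminus\{1\}$.
An arc without turns is called \emph{straight}. It projects to an arc of $D$.

\begin{lemm}\label{lem:straight}
The image under $\varphi$ of a straight arc is an arc, and is a concatenation of at most three $\lambda$-quasi-geodesics.
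\end{lemm}

\begin{proof}
Let $\sigma$ be a straight arc of positive length, with projection $(v_0,\dots,v_m)$.
If this projection lies in $Y$, then $\varphi(\sigma)$ is a translate of a bending of an arc of $Y$, so it is an arc and a $\lambda$-quasi-geodesic.

Otherwise, by (D3) and after reversing $\sigma$ if necessary, $v_0$ has some height $r+1$, the interior vertices have height at most $r$, and $v_m$ has height at most $r+1$.
Translating \eqref{eq:bend} by $n_0^{-1}$, we see that
\begin{equation}\label{eq:key}
\text{a translate of $\varphi(\sigma)$ joins $v_0$ to $kv_m$, where }k=n_1\cdots n_{m-1}\in K_r .
\end{equation}
Now $v_0\neq kv_m$ by (D2).
Indeed, either $v_m$ has height at most $r$, and then $kv_m\in W_r$, or $v_0$ and $v_m$ are distinct vertices of height $r+1$.
So in all cases the endpoints of $\varphi(\sigma)$ are distinct.
Since subarcs of straight arcs are straight, $\varphi(\sigma)$ is an arc.

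By (D3) and the stiffness of $Y$, it remains to show that $\varphi(\sigma)$ is a geodesic if the heights of $v_0,\dots,v_m$ strictly decrease.
Prolonging $\sigma$, we may assume that $v_m\in Y$.
If $v_0$ has height $r+1$, then $m\leq r+1$.
On the other hand $v_0\notin W_r$, so the endpoints in \eqref{eq:key} satisfy $d(v_0,kv_m)\geq r+1$ by (D1).
\end{proof}

\begin{lemm}\label{lem:turn}
Assume that the arc from $s$ to $t$ in $\T$ has a turn, and let $u$ be the first one.
Then $\varphi(s)$, $\varphi(u)$ and $\varphi(t)$ are pairwise distinct, and $\angle_{\varphi(u)}(\varphi(s),\varphi(t))>3\theta$.
\end{lemm}

\begin{proof}
Let $x_0,\dots,x_m$ be the images of $s$, of the successive turns, and of $t$.
By Lemma~\ref{lem:straight}, the image of the arc is cut at these vertices into arcs, each made of at most three $\lambda$-quasi-geodesics.
In particular consecutive $x_i$ are distinct.

Fix $0<i<m$, and let $a$ and $na$ be the vertices just before and just after $x_i$, where $n\in N_{x_i}\setminus\{1\}$.
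The subpaths from $x_{i-1}$ to $a$ and from $na$ to $x_{i+1}$ avoid $x_i$.
So $\angle_{x_i}(x_{i-1},a)$ and $\angle_{x_i}(na,x_{i+1})$ are at most $3\theta$, and \eqref{eq:R} gives
\[
\angle_{x_i}(x_{i-1},x_{i+1})>10\theta-6\theta=4\theta .
\]
By Lemma~\ref{lem:chain}, the $x_i$ lie in this order on a geodesic, hence are distinct, and $\angle_{x_1}(x_2,x_m)\leq\theta$.
Therefore $\angle_{x_1}(x_0,x_m)>3\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Lemmas~\ref{lem:straight} and~\ref{lem:turn}, $\varphi$ is injective on vertices.
Its image contains every $W_r$, hence every vertex of $X$ by (D1).
So every rotation group is conjugate under $\rho(F)$ to some $N_v$ with $v\in D$, and $\rho$ is onto.
An element of $\ker\rho$ fixes every vertex of $\T$, and the vertices of $\varphi^{-1}(G)$ have trivial stabilizers.
Hence $\rho$ is an isomorphism and $K\cdot D=\varphi(\T)$ is a tree. This proves (i) and (ii).

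Put $A=\freeprod_{v\in\Delta}N_v$.
The abstract free product $\Gamma*A$ is the semidirect product of its normal subgroup $\freeprod_{\gamma\in\Gamma}\gamma A\gamma^{-1}$ by $\Gamma$.
The map $(\gamma,v)\mapsto\gamma v$ is a bijection from $\Gamma\times\Delta$ to the vertices of $D$.
By (ii), the natural map $\Gamma*A\to G$ therefore sends this normal subgroup isomorphically onto $K$.
Finally $\Gamma\cap K=\{1\}$, since $\Gamma$ acts freely on the vertices of $\bar X$. This proves (iii).
\end{proof}

\paragraph{Application.}
The same tree allows us to lift triangles.

\begin{prop}\label{prop:hyp}
The graph $\bar X$ is hyperbolic.
\end{prop}

\begin{proof}
Carry out the above construction with $Y=\{1\}$ and $\Gamma=\{1\}$.
Identify $\T$ with the spanning tree $K\cdot D$ of $X$, and write $d_\T$ for its own path metric.
Consider a geodesic triangle of $\bar X$ whose corners are vertices, viewed as a closed path.
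Each of its lifts is a concatenation of three geodesics, going from some vertex $x$ to some $z\in Kx$.
Choose a lift $c$ for which $d_\T(x,z)$ is minimal.

Suppose that $x\neq z$.
The arc from $x$ to $z$ in $\T$ projects to a closed path in the tree $D$, so it has a turn.
Let $v$ be the first turn, preceded by $a$ and followed by $na$, where $n\in N_v$.
By Lemma~\ref{lem:turn} we have $\angle_v(x,z)>3\theta$, so $c$ passes through $v$.
Apply $n^{-1}$ to the part of $c$ that follows a passage through $v$.
We get another lift of the triangle, which goes from $x$ to $n^{-1}z$.
Doing the same to the arc of $\T$ gives a path in $\T$ from $x$ to $n^{-1}z$ that backtracks at $v$.
Hence $d_\T(x,n^{-1}z)<d_\T(x,z)$, a contradiction.

So $c$ is a geodesic triangle of $X$. It is $\delta$-slim, and therefore so is its image in $\bar X$.
\end{proof}

\section{Relatively hyperbolic groups and Dehn fillings}\label{sec:fill}

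\paragraph{Stiff axes.}
To apply Theorem~\ref{thm:tree} to $\Gamma=\langle g\rangle$ we need an invariant line whose stiffness does not depend on $g$ or on the filling.
Changing the finite generating set changes $X$ by an equivariant quasi-isometry, so it does not affect which elements of $G$ are loxodromic.

\begin{prop}\label{prop:axis}
There are a finite generating set $S$ of $G$ and a number $\lambda\geq1$ such that the following holds for all normal subgroups $N_i\trianglelefteq P_i$.
If a coset of $K$ consists of loxodromic elements, then some element of this coset preserves a $\lambda$-stiff line in $X(S)$.
\end{prop}

\begin{proof}
Start with any finite generating set $S_0$.
Let $X_0=X(S_0)$ be $\delta$-hyperbolic, with $\delta\geq1$ an integer, and put $\theta_0=\theta(X_0,1)$.
Let $E$ be the set of loxodromic elements of $G$ that are joined to $1$ in $X_0$ by a path of length at most $10\delta$ whose angles are all at most $2\theta_0$.
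This set is finite, by (H2) and because the vertices of $G$ have finite valence.
We take $S=S_0\cup E$.
Then $X_0$ is a subgraph of $X(S)$ with the same vertices, and the two metrics differ by a factor of at most $10\delta$.
Unless stated otherwise, distances and angles below are measured in $X_0$.

Let $C$ be a coset of $K$ consisting of loxodromic elements.
Let $\ell\geq1$ be the minimum of $d(x,gx)$ over all $g\in C$ and all vertices $x$.
Choose $g\in C$ and a path $(y_0,\dots,y_\ell)$ with $y_\ell=gy_0$, and extend it to a bi-infinite path $Y$ by $y_{j+\ell}=gy_j$.
No two apices are adjacent, so after shifting indices we may assume that $y_0\in G$.
Among all such choices, take one that minimizes the sum of the angles of $(y_0,\dots,y_\ell)$.

Every bending of $(y_j,\dots,y_{j+\ell})$ joins $y_j$ to $kgy_j$ for some $k\in K$, and $kg\in C$.
Moreover, bending at a single vertex changes no other angle.
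The two minimality conditions therefore give the following, for every bending of a finite subpath of $Y$.
\begin{itemize}
\item[(a)] Its subpaths of length at most $\ell$ are geodesics.
\item[(b)] Each of its angles is at least the corresponding angle of $Y$.
\end{itemize}

\emph{Case 1: $\ell>10\delta$.}
By (a), the bendings are $10\delta$-local geodesics.
In a $\delta$-hyperbolic space, such paths are injective and are quasi-geodesics with constants depending only on $\delta$ \cite[III.H.1.13 and 1.14]{BH}.

\emph{Case 2: the angle of $Y$ at some apex $y_i$ exceeds $2\theta_0$.}
By (b), every bending has an angle greater than $2\theta_0$ at each interior vertex whose index is congruent to $i$ modulo $\ell$.
By (a), these vertices cut it into geodesics.
By Lemma~\ref{lem:chain}, the bending is itself a geodesic.

In these two cases, $Y$ is a $g$-invariant line that is stiff in $X_0$, hence in $X(S)$, with a constant depending only on $\delta$.

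\emph{Case 3: $\ell\leq10\delta$ and all angles of $Y$ are at most $2\theta_0$.}
Then $e=y_0^{-1}gy_0$ belongs to $E$.
So the vertices $g^jy_0=y_0e^j$, for $j\in\mathbb Z$, form a $g$-invariant line in $X(S)$.
This line contains no apex, so its arcs have no bendings other than themselves.
As $e$ is loxodromic, they are quasi-geodesics with a constant depending only on $e$.

Since $E$ is finite, a single $\lambda$ covers all three cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S$ and $\lambda$ from Proposition~\ref{prop:axis}, and put $X=X(S)$ and $\theta=\theta(X,\lambda)$. Let
\[
\Phi=\bigcup_{i=1}^n\bigl\{p\in P_i\setminus\{1\} : \angle_{P_i}(1,p)\leq10\theta\bigr\}.
\]
This set is finite by (H2).
Let the $N_i$ be as in the theorem.
If $a$ is a neighbour of an apex $v$, then $v=aP_i$ for some $i$.
For $n\in N_v\setminus\{1\}$ we have $a^{-1}na\in N_i\setminus\{1\}$, so $\angle_v(a,na)=\angle_{P_i}(1,a^{-1}na)>10\theta$.
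Thus \eqref{eq:R} holds.

(i) Each $N_i$ has finite index in $P_i$, so $\bar X$ is locally finite and its vertices have finite stabilizers in $\bar G$.
There are finitely many orbits of vertices.
So $\bar G$ acts properly and cocompactly on $\bar X$, which is hyperbolic by Proposition~\ref{prop:hyp}.
By the \v{S}varc--Milnor lemma, $\bar G$ is hyperbolic.

(ii) Apply Theorem~\ref{thm:tree} with $Y=\{1\}$ and $\Gamma=\{1\}$.
Let $T_i$ consist of one element from each coset of $P_i$ that is a vertex of $D$.

(iii) Infinite cyclic subgroups of hyperbolic groups are undistorted \cite[III.$\Gamma$.3.10]{BH}, so $\bar g$ is loxodromic on $\bar X$.
Since $X\to\bar X$ is $1$-Lipschitz, every pre-image of $\bar g$ is loxodromic on $X$.
By Proposition~\ref{prop:axis}, some pre-image $g$ preserves a $\lambda$-stiff line $Y$.
The group $\Gamma=\langle g\rangle$ acts freely on the vertices of $\bar X$, because $\bar g$ is loxodromic.
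Apply Theorem~\ref{thm:tree}~(iii), and let $T_i'$ consist of one element from each coset of $P_i$ that belongs to $\Delta$.
\end{proof}

\rem
The finiteness of the indices was used only to make the action on $\bar X$ proper.
Without it, the same proof gives (ii), the hyperbolicity of $\bar X$, and (iii) for every $\bar g$ that is loxodromic on $\bar X$.
Moreover $D$ meets each $K$-orbit of vertices exactly once, so $T_i$ is a transversal for $G/KP_i$.
This recovers the Cohen--Lyndon form of (ii), proved in \cite{GMS,Sun}.

\section{The Farrell--Jones conjecture}\label{sec:FJ}

\paragraph{Inheritance properties.}
Write $\mathfrak C$ for the class of groups satisfying the Farrell--Jones conjecture in $K$- and $L$-theory, with coefficients in additive categories and with finite wreath products.
We need the following known facts; see \cite{BLR,BL,BFL,BLRR} and \cite[Proposition~4.1]{GR}.
\begin{itemize}
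\item[(F1)] The class $\mathfrak C$ contains all hyperbolic groups, and is closed under subgroups and arbitrary free products.
\item[(F2)] Let $\pi\colon G\to\bar G$ be a homomorphism with $\bar G\in\mathfrak C$. If $\pi^{-1}(Z)\in\mathfrak C$ for every trivial or infinite cyclic subgroup $Z$ of $\bar G$, then $G\in\mathfrak C$.
\end{itemize}
The deduction below is that of \cite{AG,ACG}.

\begin{theo}
A finitely generated group that is hyperbolic relative to residually finite subgroups $P_1,\dots,P_n\in\mathfrak C$ belongs to $\mathfrak C$.
\end{theo}

\begin{proof}
Call the group $G$, and take $\Phi$ from Theorem~\ref{thm:main}.
Residual finiteness provides finite index subgroups $N_i\trianglelefteq P_i$ disjoint from $\Phi$.
The quotient $\bar G$ is hyperbolic, hence in $\mathfrak C$.
The pre-image of a trivial or infinite cyclic subgroup of $\bar G$ is a free product of conjugates of the $N_i$ and at most one copy of $\mathbb Z$.
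It lies in $\mathfrak C$ by (F1), and (F2) applies.
\end{proof}

\end{document}
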